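\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\fW}{\mathsf{W}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}[thm]{Remark}

\title[Classical and free maxima: the optimal rate]{The optimal rate in the matrix interpolation between classical and free maxima, for several variables and arbitrary eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 46L54, 60G70}
\keywords{random matrices, free probability, max-infinitely divisible laws}

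\begin{document}

\begin{abstract}
Benaych-Georges and Cabanal-Duvillard linked classical and free maxima through a random matrix with Haar distributed eigenvectors. We extend their theorem to all max-infinitely divisible laws on $\R^d$ and to eigenvectors with an arbitrary law, and we determine the rate. Each joint moment of the spectral projections is, in mean, within $C\sqrt\kappa$ of its free value, where $\kappa$ is a normalized fourth moment of the overlap of two independent eigenvectors. The constant depends only on the order of the moment. We also prove a lower bound $c\kappa$, and show that both orders are attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If two variables have distribution functions $F$ and $G$, their maximum has distribution function $FG$ when they are independent. Ben Arous and Voiculescu \cite{BV} showed that it is $\max(0,F+G-1)$ when they are free. The map $\Lambda^\vee:F\mapsto\max(0,1+\log F)$ carries the first operation to the second.

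Benaych-Georges and Cabanal-Duvillard \cite{BC} obtained this map from random matrices. Take an $N\times N$ diagonal matrix with independent entries of distribution function $F^{1/k}$, conjugate it by a Haar unitary matrix $U$, and form the supremum of $k$ independent copies for the spectral order. By \cite[Theorems 3.1 and 3.3]{BC}, this supremum has a limit law as $k\to\infty$, which depends on $F$ as a morphism, and whose empirical spectral law tends almost surely to $\Lambda^\vee(F)$ as $N\to\infty$. The proofs rest on unitary invariance, which reduces the spectrum of a supremum to order statistics. A multivariate sequel was announced in \cite{BC}; to our knowledge it has not appeared.

In this paper $U$ is \emph{any} random unitary matrix, and $F$ is the distribution function of \emph{any} max-infinitely divisible law $\mu$ on $\R^d$. The latter condition is exactly what gives a meaning to $F^{1/k}$. With $U'$ an independent copy of $U$, put
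\begin{equation}\label{kappa}
\kappa=\kappa(U)=\frac1N\,\E\sum_{i,j=1}^N|(U^*U')_{ij}|^4 .
\end{equation}
We construct a law $\Lambda^\vee_U(\mu)$ on $d$-tuples of Hermitian matrices and a noncommutative distribution $\Lambda^\vee(\mu)$ with the following properties.
\begin{itemize}
\item[a)] Both $\Lambda_U^\vee$ and $\Lambda^\vee$ are morphisms for the componentwise supremum.
\item[b)] Under $\Lambda_U^\vee(\mu)$, the normalized trace of any product of $\ell$ spectral projections of half-lines differs from its value under $\Lambda^\vee(\mu)$ by at most $C_\ell\sqrt\kappa$ in mean. The constant does not depend on $N$, $d$, $U$, $\mu$ or the half-lines.
\item[c)] The order $\sqrt\kappa$ is attained at every scale of $\kappa$, already for $d=\ell=1$. For $d=2$ and every $U$, some error is at least $c\kappa$. Thus the model has the free limit for all $\mu$ if and only if $\kappa\to0$.
\end{itemize}

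The main result is b). Its simplest case says that $N$ independent unit vectors with a common isotropic law span a subspace of expected codimension at most $CN\sqrt\kappa$. The difficulty lies near the level $F=1/e$, where the spans almost fill the space and depend on the vectors in an unstable way.

Later work on the univariate theory includes free point processes \cite{BK}, suprema of invariant ensembles \cite{GN} and limit theorems for max-infinitely divisible laws \cite{Ue}. A bivariate theory exists for bi-free pairs \cite{Vo,HW}; see Remark \ref{bifree}. Our limit $\Lambda^\vee(\mu)$ is built from the projection-valued process of \cite[Section 5]{BV}, whose realization by Gaussian matrices is noted in \cite[Remark 5.3]{BV}. Free limits without unitary invariance have been obtained under incoherence assumptions \cite{AF,Ku}, and the Marchenko--Pastur law under concentration of quadratic forms (see \cite{Ya}). Statement b) needs no such assumption and holds at each fixed $N$.

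Section 2 describes the three settings, Section 3 states the theorems, and Section 4 contains the proofs.

\section{The multivariate upper extremal convolutions}

\subsection{For independent random vectors}
The componentwise maximum of independent vectors with laws $\mu,\mu'$ on $\R^d$ has distribution function $F_\mu F_{\mu'}$. We denote its law by $\mu\vee\mu'$. The law $\mu$ is \emph{max-infinitely divisible} if, for every $k\ge1$, $F_\mu^{1/k}$ is the distribution function of a law $\mu^{1/k}$. This always holds for $d=1$.

By the theorem of Balkema and Resnick (\cite{BR}, \cite[Chapter 5]{Re}), for such a law there are a $\sigma$-finite measure space $(E,\nu)$ and a measurable map $x:E\to[-\infty,\infty)^d$ such that, with $A_i(t)=\{x_i>t\}$,
\begin{equation}\label{expo}
F_\mu(t_1,\dots,t_d)=\exp\big[-\nu\big(A_1(t_1)\cup\dots\cup A_d(t_d)\big)\big]\quad\text{on }\R^d .
\end{equation}
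The usual statement gives \eqref{expo} above a lower endpoint $l\in[-\infty,\infty)^d$, and $F_\mu=0$ elsewhere. One gets \eqref{expo} everywhere by adding to $E$ a half-line, with Lebesgue measure, on which $x=l$.

The marginal distribution functions $F_i$ satisfy $\nu(A_i(t))=-\log F_i(t)$. The law $\mu\vee\mu'$ is represented by the disjoint union of the two measure spaces.

\subsection{For free tuples}\label{free}
Let $h$ be a self-adjoint operator affiliated with a tracial $W^*$-probability space $(\mathcal M,\tau)$, and let $Q_h(t)=\chi_{(-\infty,t]}(h)$. The supremum for the spectral order \cite{Ol} is given by $Q_{h\vee h'}(t)=Q_h(t)\wedge Q_{h'}(t)$. For tuples it is taken componentwise.

A \emph{word} of length $\ell$ is a sequence $\bt=((i_1,t_1),\dots,(i_\ell,t_\ell))$ in $\{1,\dots,d\}\times\R$. The \emph{joint distribution} of $\mathbf h=(h_1,\dots,h_d)$ is the function
\[
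F_{\mathbf h}(\bt)=\tau\big(Q_{h_{i_1}}(t_1)\cdots Q_{h_{i_\ell}}(t_\ell)\big).
\]
It determines $\tau$ on the von Neumann algebra generated by $\mathbf h$.

In \cite[Section 5]{BV}, projections $p(A)$ are attached to the measurable subsets $A$ of any $\sigma$-finite space $(E,\nu)$, so that
\[
\tau(p(A))=\min(1,\nu(A)),\qquad p\Big(\bigcup_nA_n\Big)=\bigvee_np(A_n),
\]
and so that disjoint sets give free projections. Given \eqref{expo}, define $y_i$ by $Q_{y_i}(t)=1-p(A_i(t))$. We let $\Lambda^\vee(\mu)$ be the joint distribution of $\mathbf y=(y_1,\dots,y_d)$, and write $F_{\Lambda^\vee(\mu)}=F_{\mathbf y}$.

This depends only on $\mu$. Indeed, $F_{\mathbf y}(\bt)=0$ if one of the sets $A_{i_a}(t_a)$ has measure at least $1$. Otherwise $F_{\mathbf y}(\bt)$ is determined by the measures of the atoms generated by these sets, which \eqref{expo} gives by inclusion and exclusion.

For $d=1$ we recover $\max(0,1+\log F_\mu)$. Using the process $p$ on a disjoint union, one sees that if $\mathbf y,\mathbf y'$ are free with distributions $\Lambda^\vee(\mu),\Lambda^\vee(\mu')$, then $\mathbf y\vee\mathbf y'$ has distribution $\Lambda^\vee(\mu\vee\mu')$.

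\subsection{For tuples of Hermitian random matrices}\label{mat}
The same definitions apply to $N\times N$ matrices, with $\tau=\tr=\frac1N\Tr$. Call a probability measure $\sigma$ on the unit sphere of $\C^N$ \emph{isotropic} if $\int uu^*\ud\sigma(u)=I/N$, and put
\[
\kappa(\sigma)=N\iint|u^*v|^4\ud\sigma(u)\ud\sigma(v).
\]
Since $\iint|u^*v|^2\ud\sigma\ud\sigma=1/N$, we have $1/N\le\kappa(\sigma)\le1$. The law $\sigma_U$ of a uniformly chosen column of a random unitary matrix $U$ is isotropic, and $\kappa(\sigma_U)$ is the number \eqref{kappa}.

Let $(e_j)$ be a Poisson process on $E$ with intensity $N\nu$, and attach to its points independent marks $u_j$ with isotropic law $\sigma$. Define $\bM[\sigma]=(M_1,\dots,M_d)$ by
\begin{equation}\label{model}
Q_{M_i}(t)=\text{the projection onto }\{u_j: x_i(e_j)>t\}^\perp .
\end{equation}
These projections are increasing and right-continuous in $t$. Almost surely they equal $I$ for large $t$, since $\nu(A_i(t))\to0$. They vanish for $t$ near $-\infty$, since infinitely many independent marks span $\C^N$. So \eqref{model} defines Hermitian matrices.

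\section{The matricial interpolation}

Let $U$ be a random $N\times N$ unitary matrix and $\mu$ a max-infinitely divisible law on $\R^d$. Let $X_1,\dots,X_N$ be independent vectors with law $\mu^{1/k}$, independent of $U$, and consider the tuple
\[
\big(U\operatorname{diag}(X_{1,i},\dots,X_{N,i})\,U^*\big)_{1\le i\le d}.
\]
We denote by $\bM^{(k)}$ the supremum of $k$ independent copies of this tuple.

\begin{thm}\label{exist}
As $k\to\infty$, $\bM^{(k)}$ converges in law to $\bM^{(\infty)}:=\bM[\sigma_U]$. Let $\Lambda_U^\vee(\mu)$ denote the limit law. If $\bM,\bM'$ are independent with laws $\Lambda_U^\vee(\mu),\Lambda_U^\vee(\mu')$, then $\bM\vee\bM'$ has law $\Lambda_U^\vee(\mu\vee\mu')$.
\end{thm}

\begin{cor}\label{stable}
The law $\Lambda_U^\vee(\mu)$ is max-infinitely divisible. If $\mu$ is max-stable, so is $\Lambda_U^\vee(\mu)$, with the same norming constants. The same holds for $\Lambda^\vee(\mu)$ with free copies in place of independent ones.
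\end{cor}

For $d=1$ and $U$ Haar distributed, $\Lambda^\vee_U(\mu)$ is the law introduced in \cite{BC}. For $U=I$, it is the law of a diagonal tuple with independent entries of law $\mu$. The main theorem measures how far any given $U$ is from the free case.

\begin{thm}\label{main}
For every $\ell\ge1$ there is a constant $C_\ell$ such that the following holds for all $N,d,U,\mu$, all $k\in\{1,2,\dots,\infty\}$ and all words $\bt$ of length $\ell$:
\begin{equation}\label{mean}
\E\,\big|F_{\bM^{(k)}}(\bt)-F_{\Lambda^\vee(\mu)}(\bt)\big|\le C_\ell\sqrt{\kappa(U)+1/k}.
\end{equation}
For $k=\infty$ and all $z>0$,
\begin{equation}\label{tail}
\P\Big(\big|F_{\bM^{(\infty)}}(\bt)-F_{\Lambda^\vee(\mu)}(\bt)\big|>C_\ell\sqrt{\kappa(U)}+z\Big)\le C_\ell\, e^{-Nz^2/C_\ell}.
\end{equation}
The empirical spectral law of each component satisfies
\begin{equation}\label{kolm}
\E\sup_{t\in\R}\big|\tr Q_{M_i^{(k)}}(t)-\max(0,1+\log F_i(t))\big|\le C_1\sqrt{\kappa(U)+1/k}.
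\end{equation}
\end{thm}

For the Haar measure, $\kappa=2/(N+1)$. So \eqref{tail} contains \cite[Theorem 3.3]{BC}, with the rate $N^{-1/2}$. The same rate holds for Haar orthogonal matrices, where $\kappa=3/(N+2)$, and for any law, even a finitely supported one, with the same fourth moments as one of these two.

The next theorem shows that the error lies between $c\kappa$ and $C\sqrt\kappa$, and that neither bound can be improved.

\begin{thm}\label{sharp}
Let $\mu$ be a product of two laws on $\R$ without atoms. Let $\Delta(U)$ be the supremum of the left side of \eqref{mean}, for $k=\infty$, over the words of length at most $4$. There are universal constants $c,C>0$ such that:

(i) $\Delta(U)\ge c\,\kappa(U)$ for every $U$.

(ii) If $n$ divides $N$ and $U$ is block diagonal with Haar blocks of size $n$, then $\kappa(U)=2/(n+1)$ and $\Delta(U)\ge c\sqrt{\kappa(U)}$. A word of length one suffices.

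(iii) If $\sqrt N\le m<N$ and $U$ is the direct sum of $I_m$ and a Haar matrix of size $N-m$, then $\Delta(U)\le C\kappa(U)$.
\end{thm}

\begin{cor}\label{iff}
For each $N$, let $U_N$ be a random $N\times N$ unitary matrix. Suppose that $\kappa(U_N)\to0$. Then, for all $d$, $\mu$ and $\bt$,
\[
F_{\bM^{(\infty)}}(\bt)\longrightarrow F_{\Lambda^\vee(\mu)}(\bt)\quad\text{almost surely as }N\to\infty,
\]
and $F_{\bM^{(k)}}(\bt)$ has the same limit in probability when $k$ and $N$ tend to infinity in any manner. Conversely, if the displayed convergence holds in probability for all words and for one law $\mu$ as in Theorem \ref{sharp}, then $\kappa(U_N)\to0$.
\end{cor}

We have not tried to optimize the dependence on $\ell$, or on $k$ when $k$ is finite.

\begin{rmq}\label{bifree}
Let $d=2$ and $q_i=1+\log F_i(t_i)>0$. Integrating the equation of Lemma \ref{ode} below gives
\[
F_{\Lambda^\vee(\mu)}\big((1,t_1),(2,t_2)\big)=\frac{q_1q_2}{1-\nu(A_1(t_1)\cap A_2(t_2))}.
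\]
This is the form found by Huang and Wang \cite{HW} for bi-freely max-infinitely divisible distribution functions.
\end{rmq}

\section{Proofs}

\subsection{Preliminary results}
Fix an isotropic $\sigma$ and write $\kappa=\kappa(\sigma)$. Let $u_1,u_2,\dots$ be independent with law $\sigma$. For a finite set $J$ of indices, let $Q(J)$ be the projection onto $\{u_j:j\in J\}^\perp$. We write $[m]=\{1,\dots,m\}$, and $\|\cdot\|_1,\|\cdot\|_2$ for the unnormalized Schatten norms. Isotropy gives, for every matrix $B$,
\begin{equation}\label{iso}
\int u^*Bu\ud\sigma=\tr B,\quad \int|u^*Bu|\ud\sigma\le\frac{\|B\|_1}N,\quad
\iint|u^*Bv|^2\ud\sigma\ud\sigma=\frac{\|B\|_2^2}{N^2}.
\end{equation}
For a vector $y$, put $y^{[4]}=y\otimes y\otimes\bar y\otimes\bar y$, so that $\langle y^{[4]},z^{[4]}\rangle=|y^*z|^4$.

We first treat one projection, and then products. Constants $C$ are universal in the first two statements and depend only on $\ell$ afterwards.

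\begin{prop}\label{key}
Let $Q=Q([m])$, and suppose that $q=1-m/N\ge\kappa$. On an extension of the probability space there is a random projection $\tilde Q$ such that
\begin{gather*}
\E\|Q-\tilde Q\|_1\le CN\sqrt\kappa,\qquad
\E\int|u^*\tilde Qu-q|\ud\sigma\le C\sqrt\kappa,\\
N\,\E\iint|u^*\tilde Qv|^4\ud\sigma\ud\sigma\le C\kappa q^2 .
\end{gather*}
\end{prop}

\begin{proof}
We build projections $I=R_N\ge R_{N-1}\ge\dots\ge R_1$, with $R_n$ of rank $n$, by removing one direction at a time. The random steps below are those of the algorithm of \cite{HKPV} for sampling a determinantal process. We add forced steps, which remove the directions where the fourth moments concentrate.

\emph{Step 1: the construction.} Let $R$ be a projection of rank $n$. Put
\[
Z(u)=\frac Nn\|Ru\|^2,\qquad \hat u=\frac{Ru}{\|Ru\|},\qquad \pi=Z\sigma,
\]
with $\hat u=0$ if $Ru=0$. Then $\pi$ is a probability measure, and $\int\hat u\hat u^*\ud\pi=R/n$. Define
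\begin{gather*}
\Theta=\frac{N^2}n\int(Ru)^{[4]}\ud\sigma=n\int Z^2\,\hat u^{[4]}\ud\sigma,\qquad
\theta(y)=\langle\Theta,y^{[4]}\rangle\ge0,\\
V=\|\Theta\|^2,\qquad H=\int h(Z)\ud\sigma,\qquad h(z)=\frac{(z-1)^2}{z+1}.
\end{gather*}
By the Cauchy--Schwarz inequality, $\int|Z-1|\ud\sigma\le\sqrt{2H}$. Set $\eps=1/20$ and
\[
\eta_n=(n/N)^{1/4},\qquad b_n=n\eta_n^2,\qquad \cL=V+\eps b_nH,\qquad L=\min(\cL,\eps b_n).
\]
We have $b_{n-1}\le b_n-\eta_n^2$ and $\sum_{n\le N}\eta_n/n\le4$.

Given $R=R_n$ with $n\ge2$, let $R_{n-1}=R-ww^*$, where the unit vector $w$ in the range of $R$ is chosen measurably as follows.
\begin{itemize}
\item[(F1)] If $\cL\ge\eps b_n$, take any $w$.
\item[(F2)] If $\cL<\eps b_n$ and $\theta(y)>\eta_n$ for some unit vector $y$, take $w=\hat y$. Then $\theta(w)\ge\theta(y)>\eta_n$.
\item[(R)] Otherwise take $w=\hat v$, where, given the past, $v$ has law $\pi$ and is coupled with $u_{N-n+1}$ so that they differ with probability $\frac12\int|Z-1|\ud\sigma$.
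\end{itemize}
We call (F1) and (F2) forced steps. In Steps 2 and 3, primes refer to $R_{n-1}$, and $\eta=\eta_n$. Let $\Pi_1,\dots,\Pi_4$ be the commuting projections that act as $ww^*$, or its complex conjugate, on one of the four tensor factors. Then
\begin{equation}\label{upd}
\Theta'=\frac n{n-1}\prod_{i=1}^4(1-\Pi_i)\,\Theta,\qquad
Z'(u)=\frac n{n-1}\,Z(u)\big(1-|\hat u^*w|^2\big).
\end{equation}

\emph{Step 2: a forced step gives $L'\le L-\eps\eta^2$.} For (F1), $L'\le\eps b_{n-1}\le L-\eps\eta^2$. For (F2), we have $\|\Pi_1\Pi_2\Pi_3\Pi_4\Theta\|=\theta(w)>\eta$, $(n/(n-1))^2\le1+6/n$ and $V<\eps n\eta^2$. Hence
\[
V'\le V+6V/n-\eta^2\le V-(1-6\eps)\eta^2 .
\]
The function $h$ is $3$-Lipschitz on $[0,\infty)$, and $\int|Z'-Z|\ud\sigma\le2/(n-1)\le4/n$. So $H'\le H+12/n$. Therefore
\[
L'\le\cL'\le\cL-(1-18\eps)\eta^2\le L-\eps\eta^2 .
\]

\emph{Step 3: a random step gives $\E L'\le(1+C\eta/n)L$.} In this step, expectations are conditional on the past. Put $\delta=\eps/96$. Since $h\ge1/6$ on $[0,1/2]$,
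\begin{equation}\label{bad}
\pi(Z<\delta)\le\delta\,\sigma(Z<\delta)\le6\delta H .
\end{equation}
Four commuting projections satisfy
\[
\prod_i(1-\Pi_i)\le1-\frac12\sum_i\Pi_i+\frac12\sum_{i<j<l}\Pi_i\Pi_j\Pi_l ,
\]
as one checks on each joint eigenspace. Since $\E ww^*=R/n$, we have $\E\|\Pi_i\Theta\|^2=V/n$. As $\theta\le\eta$ on unit vectors, H\"older's inequality gives
\[
\|\Pi_i\Pi_j\Pi_l\Theta\|\le\sup_{\|y\|=1}n\int Z^2\,|\hat u^*w|^3\,|\hat u^*y|\ud\sigma\le\theta(w)^{3/4}\eta^{1/4}\le\sqrt{\eta\,\theta(w)} .
\]
Next, $V=n\int Z(v)^2\theta(\hat v)\ud\sigma(v)$. Splitting according to whether $Z\ge\delta$, we get from \eqref{bad}
\[
\E\theta(w)=\int Z(v)\,\theta(\hat v)\ud\sigma(v)\le\frac V{\delta n}+6\delta\eta H .
\]
Together with \eqref{upd}, these estimates yield
\begin{equation}\label{V}
\E V'\le\Big(\frac n{n-1}\Big)^2\Big[\Big(1-\frac2n\Big)V+2\eta\,\E\theta(w)\Big]
\le V+\frac{8\eta}{\delta n}V+48\delta\eta^2H .
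\end{equation}

We turn to $H$. For $z>0$ and $z'\ge0$,
\[
h(z')-h(z)-h'(z)(z'-z)=\frac{4(z'-z)^2}{(1+z)^2(1+z')}\le\frac{(z'-z)^2}z .
\]
By \eqref{upd}, $\E Z'(u)=Z(u)$ and $\E(Z'(u)-Z(u))^2\le4Z(u)^2\,\E|\hat u^*w|^4$. Hence
\[
\E H'\le H+4\iint|\hat u^*\hat v|^4\ud\pi\ud\pi .
\]
The part of this integral where $Z(u),Z(v)\ge\delta$ is at most $V/(\delta n)^2$. The rest is at most $2\pi(Z<\delta)/n$, because $\int|\hat u^*\hat v|^2\ud\pi(v)\le1/n$. So
\begin{equation}\label{H}
\E H'\le H+\frac{4V}{\delta^2n^2}+\frac{48\delta H}n .
\end{equation}
From \eqref{V}, \eqref{H} and $b_{n-1}\le b_n-\eta^2$ we obtain
\[
\E\cL'\le\cL+\Big(\frac{8\eta}\delta+\frac{4\eps\eta^2}{\delta^2}\Big)\frac Vn+(48\delta+48\eps\delta-\eps)\,\eta^2H .
\]
The last term is nonpositive. Since $\eta\le1$ and $V\le\cL=L$, the claim follows.

\emph{Step 4: conclusion.} Let $L_n$ be the value of $L$ at $R_n$, and $f_n$ the probability that the step from $R_n$ is forced. We have shown that
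\[
\E L_{n-1}\le(1+C\eta_n/n)\,\E L_n-\eps\eta_n^2f_n .
\]
At $R_N=I$ we have $H=0$ and $V=N\kappa$. Since $\sum\eta_n/n\le4$, it follows that
\begin{equation}\label{budget}
\max_n\E L_n\le CN\kappa,\qquad\sum_n\eta_n^2f_n\le CN\kappa .
\end{equation}

Let $n_0=N-m=Nq\ge1$. Among the first $m$ steps, let $K$ count those that are forced or in which the coupling fails. At a random step from $R_n$, the coupling fails with conditional probability at most $\sqrt H\le(L_n/(\eps b_n))^{1/2}$. By \eqref{budget} and $q\ge\kappa$,
\[
\E K\le\frac{CN\kappa}{\sqrt q}+C\sqrt\kappa\sum_{n\le N}(n/N)^{-3/4}\le CN\sqrt\kappa .
\]
The kernels of $Q$ and $R_{n_0}$ are spanned by two lists of $m$ vectors that differ in at most $K$ places. Comparing both with the span of the common vectors gives $\|Q-R_{n_0}\|_1\le2K$.

Put $\tilde Q=R_{n_0}$ if $\cL<\eps b_{n_0}$ at $R_{n_0}$, and $\tilde Q=0$ otherwise. By \eqref{budget}, the second case has probability at most $C\kappa q^{-3/2}$. It contributes at most $CN\kappa q^{-1/2}\le CN\sqrt\kappa$ to the first bound of the proposition, at most $C\sqrt\kappa$ to the second, and nothing to the third. In the first case,
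\begin{gather*}
\int|u^*\tilde Qu-q|\ud\sigma\le q\sqrt{2H}\le q\Big(\frac{2L_{n_0}}{\eps Nq^{3/2}}\Big)^{1/2},\\
N\iint|u^*\tilde Qv|^4\ud\sigma\ud\sigma=\frac{q^2V}N\le\frac{q^2L_{n_0}}N ,
\end{gather*}
and \eqref{budget} completes the proof.
\end{proof}

Let $\phi(z)=\min(z^2,\sqrt\kappa\,z)$ for $z\ge0$. This function is increasing, and $\phi(z+z')\le4\phi(z)+4\phi(z')$.

\begin{cor}\label{one}
Let $Q=Q(J)$ and $q=(1-|J|/N)_+$.

(i) We have $\E\int|u^*Qu-q|\ud\sigma\le C\sqrt\kappa$. In particular, $\E\tr Q\le q+C\sqrt\kappa$.

(ii) Suppose that $q\ge\kappa$. Let $B$ be a random matrix with $\|B\|\le1$, and let $u,v$ be independent with law $\sigma$ and independent of $(Q,B)$. Put $w=Qv/\|Qv\|$, with $w=0$ if $Qv=0$. Then
\[
\E\,\phi(|u^*Bw|^2)\le\frac{C\kappa}{Nq}.
\]
\end{cor}

\begin{proof}
(i) For $q\ge\kappa$, use Proposition \ref{key} and \eqref{iso}. For $q<\kappa$, choose $J'\subset J$ with $\kappa\le1-|J'|/N\le2\kappa$. Then $\E\tr Q\le\E\tr Q(J')\le C\sqrt\kappa$, which suffices.

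(ii) By (i), the event $\|Qv\|^2<q/2$ has probability at most $C\sqrt\kappa/q$. The mean of $|u^*Bw|^2$ in $u$ is at most $1/N$, so this event contributes at most $C\kappa/(Nq)$.

Realize $\tilde Q$ jointly with $(Q,B)$, independently of $(u,v)$. Outside the event above,
\[
|u^*Bw|^2\le\frac4q|u^*B(Q-\tilde Q)v|^2+\frac4q|u^*B\tilde Qv|^2 .
\]
Since $\|Q-\tilde Q\|_2^2\le\|Q-\tilde Q\|_1$, the first term has mean at most $C\sqrt\kappa/(Nq)$, by \eqref{iso}. We apply $\phi(z)\le\sqrt\kappa z$ to it. To the second we apply $\phi(z)\le z^2$. Since $B^*$ acts as a contraction on each tensor factor,
\begin{align*}
\iint|u^*B\tilde Qv|^4\ud\sigma\ud\sigma&=\Big\langle\int(B^*u)^{[4]}\ud\sigma,\int(\tilde Qv)^{[4]}\ud\sigma\Big\rangle\\
&\le\Big(\frac\kappa N\Big)^{1/2}\Big(\iint|u^*\tilde Qv|^4\ud\sigma\ud\sigma\Big)^{1/2}.
\end{align*}
By Proposition \ref{key}, this has mean at most $C\kappa q/N$.
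\end{proof}

We now consider products. Given sets $J_1,\dots,J_\ell$, the \emph{type} of an element $j$ of their union is $\{a:j\in J_a\}\subset[\ell]$. Write
\[
Q_a=Q(J_a),\qquad W_{ab}=Q_aQ_{a+1}\cdots Q_b,\qquad W=W_{1\ell}.
\]
Adding a vector $v$ of type $S$ replaces $Q_a$, for $a\in S$, by $Q_a-w_aw_a^*$. Here $w_a=Q_av/\|Q_av\|$, with $w_a=0$ if $Q_av=0$. Put $\xi_{ab}=w_a^*W_{ab}w_b$. For a nonempty $T\subset S$, let $\xi_T$ be the product of the $\xi_{ab}$ over the pairs $a<b$ of consecutive elements of $T$. It equals $1$ if $|T|=1$. Expanding the new product $W'$, we get
\begin{equation}\label{exp}
W'-W=\sum_{\emptyset\ne T\subset S}(-1)^{|T|}\,\xi_T\,W_{1a}w_aw_b^*W_{b\ell},\qquad a=\min T,\ b=\max T .
\end{equation}

On the free side, take sets $A_1,\dots,A_\ell$ of finite measure, and let $s_S$ be the measure of the set of points of type $S$. Put $\fQ_a=1-p(A_a)$, $\fW_{ab}=\fQ_a\cdots\fQ_b$, and
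\[
q_a=\tau(\fQ_a),\quad\omega_{ab}=\tau(\fW_{ab}),\quad\omega=\omega_{1\ell},\quad
\omega^{ab}=\tau(\fW_{1a}\fW_{b\ell}),\quad\zeta_{ab}=\frac{\omega_{ab}}{\sqrt{q_aq_b}} .
\]
Define $\zeta_T$ from the $\zeta_{ab}$ as $\xi_T$ was defined from the $\xi_{ab}$. All of these are functions of $\mathbf s=(s_S)$.

Increasing one $s_S$ by $r$ lowers each $\fQ_a$ by a projection of trace at most $r$. So $q_a,\omega_{ab},\omega^{ab}$ are $C$-Lipschitz in $\mathbf s$. Also $|\omega_{ab}|,|\omega^{ab}|\le\min(q_a,q_b)$. In particular $|\zeta_{ab}|\le1$, and clearly $|\xi_{ab}|\le1$.

\begin{lem}\label{ode}
Where all the $q_a$ are positive,
\begin{equation}\label{eqode}
\frac{\partial\omega}{\partial s_S}=\sum_{\emptyset\ne T\subset S}(-1)^{|T|}\,\zeta_T\,\frac{\omega^{ab}}{\sqrt{q_aq_b}},\qquad a=\min T,\ b=\max T .
\end{equation}
\end{lem}

\begin{proof}
Take $\lfloor ns_{S'}\rfloor$ independent uniform unit vectors of each type $S'$ in $\C^n$, and let $n\to\infty$. Let $P_{S'}$ be the projection onto the span of those of type $S'$. These projections are independent and unitarily invariant, hence asymptotically free by Voiculescu's theorem \cite[Section 4.3]{HP}.

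The matrix $K_a=I-2^{-\ell}\sum_{S'\ni a}P_{S'}$ satisfies $0\le K_a\le I$, and $Q_a$ is its spectral projection at $1$. So $Q_a\le K_a^r$ for all $r\ge1$. The vectors are in general position, so $\tr Q_a\to q_a$. Hence $\tr(K_a^r-Q_a)$ tends to its free counterpart, which tends to $0$ as $r\to\infty$. It follows that the normalized trace of each product of the $Q_a$ converges in probability to its free counterpart.

For a further independent uniform vector $v$ and any such product $B$, $v^*Bv-\tr B\to0$ in probability. Each term of \eqref{exp} has a trace of modulus at most $1$. Therefore $\E\Tr(W'-W)$ converges boundedly to the right side of \eqref{eqode}. Summing over successive vectors of type $S$ and using dominated convergence gives the integrated form of \eqref{eqode}. Its right side is continuous, so the lemma follows.
\end{proof}

Equation \eqref{eqode} is singular where some $q_a$ vanishes. The next proof shows that, for $S\ne[\ell]$, the singular terms damp the errors instead of amplifying them.

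\begin{prop}\label{words}
Let $J_1,\dots,J_\ell$ be finite sets, and let $Ns_S$ be the number of indices of type $S$. Then
\[
\E\int\big|u^*Q(J_1)\cdots Q(J_\ell)u-\omega(\mathbf s)\big|\ud\sigma(u)\le C_\ell\sqrt\kappa .
\]
\end{prop}

\begin{proof}
The free quantities are those of the sets $A_a=J_a$, for the counting measure divided by $N$. We argue by induction on $\ell$. The case $\ell=1$ is Corollary \ref{one}(i), so let $\ell\ge2$.

Suppose that $q_a<\ell\kappa$ for some $a$. Then $|\omega|\le q_a$, and $\int|u^*Wu|\ud\sigma\le\tr Q_a$ by \eqref{iso}, so Corollary \ref{one}(i) gives the result. We may therefore assume that $q_a\ge\ell\kappa\ge\ell/N$ for all $a$.

Let $u$ have law $\sigma$, independently of everything else. We reveal the vectors one at a time, grouped by type, and follow
\[
D=u^*Wu-\omega .
\]
From now on, all symbols refer to the indices revealed so far. The lower bound on the $q_a$ holds throughout.

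We begin with the type $[\ell]$. During this phase all the $Q_a$ coincide, so at its end $\E|D|\le C\sqrt\kappa$, by the case $\ell=1$. It remains to show that the phase of any type $S\ne[\ell]$ increases $\E|D|$ by at most $C\sqrt\kappa$.

Consider one step of such a phase, which adds a vector $v$. Primes denote values after the step. Let $\mathcal F$ be generated by $u$ and the earlier vectors, and put
\[
X=u^*(W'-W)u,\qquad q=\min_{a\in S}q_a,\qquad\gamma=\frac2{\ell Nq}.
\]

\emph{Step 1: the drift.} For $a\in S$, let $Z_a=\|Q_av\|^2/q_a$. By Corollary \ref{one}(i), for $a,b\in S$,
\begin{equation}\label{ZZ}
\E\big|1-\sqrt{Z_aZ_b}\big|\le\E|1-Z_a|+\E|1-Z_b|\le C\sqrt\kappa/q .
\end{equation}
Since $\xi_{ab}\sqrt{Z_aZ_b}=v^*W_{ab}v/\sqrt{q_aq_b}$, we deduce that
\begin{equation}\label{xi}
\E|\xi_{ab}-\zeta_{ab}|\le\frac{\E|v^*W_{ab}v-\omega_{ab}|}{\sqrt{q_aq_b}}+\frac{C\sqrt\kappa}q .
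\end{equation}
By induction, the numerator is at most $C\sqrt\kappa$ unless $(a,b)=(1,\ell)$. In that case it equals $\E|D|$. The elements $1$ and $\ell$ are consecutive in $T$ only when $T=\{1,\ell\}$.

Write $X$ by means of \eqref{exp}, and replace each $\xi_T$ by $\zeta_T\sqrt{Z_aZ_b}$, where $a=\min T$ and $b=\max T$. The result is
\[
\tilde X=\sum_T(-1)^{|T|}\frac{\zeta_T}{\sqrt{q_aq_b}}\,u^*W_{1a}vv^*W_{b\ell}u .
\]
By \eqref{iso}, the mean of $|u^*W_{1a}w_aw_b^*W_{b\ell}u|$ in $u$ is at most $1/N$. So \eqref{ZZ} and \eqref{xi} give
\[
\E|X-\tilde X|\le\frac{\beta_0}N\E|D|+C\gamma\sqrt\kappa,\qquad\beta_0=\frac{1_{\{1,\ell\}\subset S}}{\sqrt{q_1q_\ell}} .
\]

Each term of \eqref{eqode} is a product of at most $\ell$ factors of modulus at most $1$. Each factor varies by at most $C/(Nq)$ during the step. Hence $\omega'-\omega$ equals $1/N$ times the right side of \eqref{eqode}, up to an error at most $C/(N^2q)\le C\gamma\sqrt\kappa$. Since $\E vv^*=I/N$, the quantity $\E[\tilde X|\mathcal F]-(\omega'-\omega)$ equals, up to the same error,
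\[
\frac1N\sum_T(-1)^{|T|}\frac{\zeta_T}{\sqrt{q_aq_b}}\big(u^*W_{1a}W_{b\ell}u-\omega^{ab}\big).
\]
If $b\ge a+2$, then $W_{1a}W_{b\ell}$ has fewer than $\ell$ factors, and by induction the term has $L^1$ norm at most $C\gamma\sqrt\kappa$. Otherwise $T=\{a\}$ or $T=\{a,a+1\}$, and the expression in parentheses is $D$. We conclude that
\begin{equation}\label{drift}
\E[X|\mathcal F]-(\omega'-\omega)=-\frac\beta ND+\rho,\qquad\E|\rho|\le\frac{\beta_0}N\E|D|+C\gamma\sqrt\kappa,
\end{equation}
where
\[
\beta=\sum_{a\in S}\frac1{q_a}-\sum_{\{a,a+1\}\subset S}\frac{\zeta_{a,a+1}}{\sqrt{q_aq_{a+1}}} .
\]

\emph{Step 2: the damping.} The numbers $\zeta_{a,a+1}$ lie in $[0,1]$. Put $\alpha_a=q_a^{-1/2}1_{a\in S}$ and $\alpha_{\ell+1}=\alpha_1$. As $S\ne[\ell]$, this cyclic sequence takes both the values $0$ and $q^{-1/2}$. Therefore
\[
\beta-\beta_0\ge\frac12\sum_{a=1}^\ell(\alpha_a-\alpha_{a+1})^2\ge\frac1{2\ell}\Big(\sum_{a=1}^\ell|\alpha_a-\alpha_{a+1}|\Big)^2\ge\frac2{\ell q}.
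\]
Since also $\beta\le\ell/q\le N$ and $\beta_0\le1/q$, we have
\begin{equation}\label{damp}
\gamma\le\frac{\beta-\beta_0}N\le\frac\beta N\le1,\qquad\frac{\beta_0}N\le C\gamma .
\end{equation}

\emph{Step 3: the noise.} By \eqref{exp}, $|X|$ is at most a sum of $2^{\ell+1}$ terms of the form $|u^*Bw_a|^2$. In each of them $a\in S$, and $B$ is a contraction depending only on the earlier vectors. Corollary \ref{one}(ii) thus gives $\E\phi(|X|)\le C\gamma\kappa$.

Let $X_0=X1_{|X|\le\sqrt\kappa}$ and $Y=X_0-\E[X_0|\mathcal F]$. Then
\[
\E|Y|^2\le C\gamma\kappa,\qquad\E|X-X_0|\le C\gamma\sqrt\kappa .
\]
We absorb $X-X_0-\E[X-X_0|\mathcal F]$ into $\rho$, which keeps the bound in \eqref{drift}. This gives
\[
D'=(1-\beta/N)D+Y+\rho .
\]
Let $G=0$ at the start of the phase, and let $G'=(1-\beta/N)G+Y$ at each step. Since $\E[Y|\mathcal F]=0$, \eqref{damp} gives
\[
\E|G'|^2\le(1-\gamma)\,\E|G|^2+C\gamma\kappa .
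\]
So $\E|G|^2\le C\kappa$ throughout the phase. Using $\E|D|\le\E|D-G|+C\sqrt\kappa$ and \eqref{damp} again, we obtain
\[
\E|D'-G'|\le\Big(1-\frac\beta N\Big)\E|D-G|+\E|\rho|\le(1-\gamma)\,\E|D-G|+C\gamma\sqrt\kappa .
\]
Hence $\E|D-G|$ never exceeds the larger of its initial value and $C\sqrt\kappa$. The phase therefore increases $\E|D|$ by at most $C\sqrt\kappa$. There are fewer than $2^\ell$ phases, so the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}\label{pfexist}
Let $U_1,\dots,U_k$ be independent copies of $U$, and let $(e_j)$ be an independent Poisson process with intensity $N\nu$. Give each point an independent uniform label $(r_j,c_j)\in[k]\times[N]$.

The points with the different labels form independent Poisson processes with intensity $\nu/k$. By \eqref{expo}, the componentwise suprema of $x(e_j)$ over these processes are $kN$ independent vectors with law $\mu^{1/k}$. Use them, together with $U_1,\dots,U_k$, to build $\bM^{(k)}$. Then $\bM^{(k)}$ is given by \eqref{model}, with $u_j$ the column $c_j$ of $U_{r_j}$. In particular,
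\begin{equation}\label{cond}
\text{given }U_1,\dots,U_k,\text{ the tuple }\bM^{(k)}\text{ has the law of }\bM[\sigma_k],
\end{equation}
where $\sigma_k$ is the empirical measure of the $kN$ columns. This measure is isotropic.

Fix a finite grid $\mathcal G\subset\R$. If $t\in\mathcal G$ and $\nu(A_i(t))=\infty$, the projection \eqref{model} vanishes almost surely, both for $\bM^{(k)}$ and for $\bM[\sigma_U]$. The union of the other sets $A_i(t)$, $t\in\mathcal G$, contains finitely many points. With probability tending to $1$ as $k\to\infty$, their labels $r_j$ are distinct, and then their marks are independent with law $\sigma_U$. So the family of spectral projections indexed by $[d]\times\mathcal G$ converges in total variation.

When the projections at the two ends of $\mathcal G$ are $0$ and $I$, this family determines each matrix in norm up to the mesh of $\mathcal G$. Taking $\mathcal G$ wide and fine proves the convergence in law.

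The last assertion follows from \eqref{model} by superposing two independent marked Poisson processes. \qed

\subsection{Proof of Corollary \ref{stable}}
By the morphism property, $\Lambda_U^\vee(\mu)$ is the law of the supremum of $n$ independent tuples with law $\Lambda_U^\vee(\mu^{1/n})$. In \eqref{model}, replacing $x_i$ by $a_ix_i+b_i$, with $a_i>0$, replaces $M_i$ by $a_iM_i+b_iI$. So $\Lambda_U^\vee$ commutes with componentwise increasing affine maps, and hence preserves the identities that define max-stability. Both arguments apply to $\Lambda^\vee$, by Section \ref{free}. \qed

\subsection{Proof of Theorem \ref{main}}
We first prove the three estimates, without the term $1/k$, for $\bM[\sigma]$ and any isotropic $\sigma$. Let $A_a=A_{i_a}(t_a)$, and let $W=Q_1\cdots Q_\ell$ be the corresponding product of projections. In \eqref{tail} we may assume that $z\le2$.

\emph{Case 1: $\nu(A_a)\le1$ for all $a$.} Then $F_{\Lambda^\vee(\mu)}(\bt)=\omega(\mathbf s)$, and the numbers $\mathbf n=(n_S)$ of points of each type are Poisson variables with means $Ns_S\le N$. By Chernoff's bound, outside an event of probability at most $Ce^{-Nz^2/C}$, we have $\sum n_S\le CN$ and
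\[
|\omega(\mathbf n/N)-\omega(\mathbf s)|\le z/2 .
\]
By Proposition \ref{words} and \eqref{iso},
\[
\big|\E[\tr W\,|\,\mathbf n]-\omega(\mathbf n/N)\big|\le C\sqrt\kappa .
\]
Changing one mark changes each $Q_a$ by at most $2$ in trace norm, and hence $\tr W$ by at most $2\ell/N$. When $\sum n_S\le CN$, the bounded differences inequality \cite{Mc} therefore gives
\[
\P\big(|\tr W-\E[\tr W\,|\,\mathbf n]|>z/2\ \big|\ \mathbf n\big)\le Ce^{-Nz^2/C}.
\]
This proves \eqref{tail}.

\emph{Case 2: $\nu(A_a)>1$ for some $a$.} Then the free value is $0$, and $|\tr W|\le\tr Q_a$. The latter is stochastically smaller than $\tr Q([n])$, where $n$ is an independent Poisson variable with mean $N$. So \eqref{tail} follows from Case 1 with $\ell=1$.

Integrating \eqref{tail} in $z$ gives \eqref{mean}, since $N^{-1/2}\le\sqrt\kappa$.

For \eqref{kolm}, let $g(m)=\tr Q([m])$ and $g(\infty)=0$. Let $(n_s)_{s\ge0}$ be an independent Poisson process with rate $N$. The sets $A_i(t)$ are nested, so the process $\tr Q_{M_i}(t)$ has the law of $g(n_{s(t)})$, where $s(t)=-\log F_i(t)$. The difference $g(m)-(1-m/N)_+$ is nonnegative. It is nondecreasing for $m\le N$ and nonincreasing afterwards. Hence
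\[
\sup_{s\ge0}|g(n_s)-(1-s)_+|\le g(N)+\sup_{s\le1}|n_s/N-s| .
\]
By Corollary \ref{one}(i) and Doob's inequality, the right side has mean at most $C\sqrt\kappa+2/\sqrt N$.

Taking $\sigma=\sigma_U$ settles the case $k=\infty$. For finite $k$, apply the estimates conditionally, by \eqref{cond}, and use Jensen's inequality with
\[
\E\,\kappa(\sigma_k)=\frac1{k^2N}\sum_{r,r'=1}^k\E\sum_{i,j}|(U_r^*U_{r'})_{ij}|^4=\frac1k+\Big(1-\frac1k\Big)\kappa(U).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{sharp}}
(i) Choose $t_i$ with $F_i(t_i)=e^{-1/2}$. As $\mu$ is a product, $\nu(A_1(t_1)\cap A_2(t_2))=0$. So $Q=Q_{M_1}(t_1)$ and $Q'=Q_{M_2}(t_2)$ are independent with the same law, and their free counterparts are free projections of trace $1/2$. The free counterparts of
\[
\Delta_2=\E\tr\big[(Q-\tfrac12)(Q'-\tfrac12)\big],\qquad
\Delta_4=\E\tr\big[\big((Q-\tfrac12)(Q'-\tfrac12)\big)^2\big]
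\]
vanish. Expanding the products gives $|\Delta_2|+|\Delta_4|\le C\Delta(U)$.

Put $\bar Q=\E Q$, $\Gamma=\bar Q-\frac12$, $Y=Q-\bar Q$ and $Y'=Q'-\bar Q$. Then $\Delta_2=\tr\Gamma^2$. Since $\|Y\|\le1$,
\begin{equation}\label{D4}
\Delta_4=\E\tr(YY')^2+2\,\E\tr(Y\Gamma)^2+\tr\Gamma^4\ge\E\tr(YY')^2-2\Delta_2 .
\end{equation}

Let $\sigma=\sigma_U$. View $Q$ as a function of a Poisson process of points $(r,v)$, $0\le r\le1/2$, with intensity $N\ud r\ud\sigma(v)$. Let $\mathcal F_r$ be generated by the points before time $r$, and let $D_{r,v}f$ be the change in a functional $f$ when the point $(r,v)$ is added. The covariance identity of Last and Penrose \cite{LP} states that, for square-integrable real functionals $f,g$,
\[
\operatorname{Cov}(f,g)=N\,\E\int_0^{1/2}\!\!\int\E[D_{r,v}f|\mathcal F_r]\;\E[D_{r,v}g|\mathcal F_r]\ud\sigma(v)\ud r .
\]
Here $D_{r,v}Q=-ww^*$, with $w$ as in Corollary \ref{one}. With $B_r(v)=\E[ww^*|\mathcal F_r]\ge0$, we obtain by bilinearity
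\[
\E[Y\otimes Y]=N\int_0^{1/2}\!\!\int\E[B_r(v)\otimes B_r(v)]\ud\sigma(v)\ud r .
\]
Moreover,
\[
\E B_r(v)\ge\E[Qvv^*Q]\ge\bar Qvv^*\bar Q .
\]
For $B'\ge0$, the map $B\mapsto\Tr(BB')^2=\|B'^{1/2}BB'^{1/2}\|_2^2$ is convex and increasing on positive matrices. We use the formula for $\E[Y\otimes Y]$ for both $Y$ and $Y'$, and apply Jensen's inequality in each variable. This gives
\begin{equation}\label{YY}
\E\tr(YY')^2\ge\frac N4\iint|u^*\bar Q^2v|^4\ud\sigma\ud\sigma .
\end{equation}

The matrix $K=\bar Q^2-\frac14=\Gamma(\bar Q+\frac12)$ satisfies $\|K\|\le1$ and $\tr K^2\le\frac94\Delta_2$. Thus
\[
|u^*v/4|^4\le8|u^*\bar Q^2v|^4+8|u^*Kv|^2 .
\]
Integrating, and using \eqref{iso}, \eqref{D4} and \eqref{YY}, we get
\begin{equation}\label{lower}
\kappa(U)/256\le32(\Delta_4+2\Delta_2)+18\Delta_2 .
\end{equation}
This proves (i).

(ii) Two independent columns lie in the same block with probability $n/N$. In that case $\E|u^*v|^4=2/(n(n+1))$. So $\kappa(U)=2/(n+1)$.

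Choose $t$ with $F_1(t)=1/e$. The free value of the word $(1,t)$ is $0$. Each block receives a Poisson number $\Pi$ of vectors, with mean $n$. Hence
\[
\E\tr Q_{M_1}(t)\ge\frac{\E(n-\Pi)_+}n=\frac{n^ne^{-n}}{n!}\ge\frac1{e\sqrt n}.
\]

(iii) We have $\kappa(U)\ge m/N$. By \eqref{model}, the tuple is the direct sum of a tuple of size $m$ and the Haar model of size $N-m$. Theorem \ref{main}, applied to the latter, gives
\[
\Delta(U)\le\frac{2m}N+\frac{N-m}N\,\frac C{\sqrt{N-m}}\le\frac{Cm}N .
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{iff}}
The direct part follows from \eqref{tail} with the Borel--Cantelli lemma, and from \eqref{mean}. For the converse, $\Delta_2$ and $\Delta_4$ involve finitely many words, which do not depend on $N$. They tend to $0$ by bounded convergence, and \eqref{lower} gives $\kappa(U_N)\to0$. \qed

\end{document}
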